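\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathbf p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\vre}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\spa}{\operatorname{span}}

\title[Small elements and Schmidt games]{Small elements of lattices, Schmidt games and a conjecture of Margulis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kleinbock and Weiss that bounded trajectories of non-quasiunipotent flows are winning for a modified Schmidt game, and that Margulis' Conjecture~(B) holds. One strategy, based on the Zassenhaus lemma, works for all lattices. The conjecture is obtained without arithmeticity, reduction theory or entropy.
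\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$, and $F=\{g_t:t\in\R\}$ a nontrivial one-parameter subgroup acting on $X=G/\Gamma$. Put $F^+=\{g_t:t\ge0\}$. We write $E(F,\infty)$ for the set of $x\in X$ such that $\overline{Fx}$ is compact, and $E(F,Z)$ for the set of $x$ such that $\overline{Fx}$ misses $Z\subset X$; likewise for $F^+$. A set is {\sl thick} if it has full Hausdorff dimension in every nonempty open set.

The group $F$ is {\sl non-quasiunipotent} if $\Ad g_1$ has an eigenvalue off the unit circle. It is {\sl absolutely non-quasiunipotent} if $p(F)$ is trivial or non-quasiunipotent for every homomorphism $p$ of $G$ that takes $\Gamma$ to a lattice. In 1990 Margulis \cite{Ma} conjectured that such flows have many exceptional orbits. His Conjecture~(A), the thickness of $E(F,\infty)$, was proved by Kleinbock and Margulis \cite{KM}; special cases had been obtained by Dani \cite{D1,D2} using Schmidt's game \cite{Sc}. The stronger Conjecture~(B) was proved by Kleinbock and Weiss \cite{KW2}. They used the {\sl modified Schmidt game} (MSG, see \S\ref{games}) induced by the automorphisms $\Phi_t(h)=g_{-t}hg_t$ of the expanding horospherical subgroup
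\[
H^+=\{h\in G:\Phi_t(h)\to e\text{ as }t\to+\infty\}.
\]
Our purpose is to give simpler proofs of their results. The first is \cite[Theorem 1.1]{KW2}.

\begin{thm}\label{A}
Let $G$ be connected, semisimple, centerfree and without compact factors, let $\Gamma$ be an irreducible lattice, and let $F$ be non-quasiunipotent. Put $H=H^+$. There is $a'>0$ such that for all $x\in X$ and $a>a'$ the set
\begin{equation}\label{target}
\{h\in H: hx\in E(F^+,\infty)\}
\end{equation}
is $a$-winning for the MSG induced by $\{\Phi_t\}$.
\end{thm}

We also prove its general form \cite[Theorem 4.2]{KW2}. The term used in it is defined in \S\ref{general}.

\begin{thm}\label{B}
Theorem \ref{A} remains true for every connected $(F^+,\Gamma)$-expanding subgroup $H\subset H^+$ normalized by $F$.
\end{thm}

From Theorem \ref{A} we deduce Conjecture (B), in the form of \cite[Theorem 1.4]{KW2}. For disconnected groups see \S\ref{remarks}.

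\begin{thm}\label{C}
Let $\Gamma$ be a lattice in a connected Lie group $G$, let $F$ be absolutely non-quasiunipotent, and let $Z\subset X$ be countable. Then
\[
\{x\in E(F,Z)\cap E(F,\infty):\dim\overline{Fx}<\dim G\}
\]
is thick.
\end{thm}

In \cite{KW2} the arithmeticity theorem splits the proof of Theorem \ref{A} into two cases, each with its own strategy. One rests on the cusp geometry of Garland and Raghunathan \cite{GR}, the other on results of Tomanov and Weiss \cite{TW} about rational parabolic subgroups. The dimension bound in Theorem \ref{C} comes from the theory of measures of maximal entropy. Among later works, Khalil \cite{Kh} derives winning properties along curves from integral inequalities for height functions. Wu \cite{W} has recently shown that $E(F,\infty)$ is hyperplane absolute winning when $F$ is $\Ad$-diagonalizable, which gives more in that case, by means of quantitative non-divergence and the Cantor potential game. Both again treat arithmetic and rank one lattices separately.

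Our proof makes no such distinction. Consider the lattices $L$ in subspaces of $\Lie(G)$ such that $\exp L$ fixes the current point of $X$. Alice maintains a single condition: each such $L$ of rank $d$ has covolume at least $\vre_1\cdots\vre_d$, where $\vre_1\ll\vre_2\ll\cdots$. If $L$ comes close to violating it, then the span of $L$ is determined by $d$. So at each move she has to expand at most $\dim G$ subspaces, and a compactness argument shows that she can. The same strategy proves Theorem \ref{B}. There the hypothesis refers to parabolic subgroups, and we use Siegel sets only to translate it. In Theorem \ref{C}, entropy is replaced by a volume estimate.

Several ideas are borrowed. Rank-dependent covolume thresholds come from the height functions of Eskin, Margulis and Mozes \cite{EMM}; see also \cite{EM,BQ}. Expanding all small elements of a discrete group at once is the method of Kazhdan and Margulis \cite{KaM}, developed further in \cite{GLM} and, for products, in \cite{BGL}. Buenger and Zheng \cite{BZ} used lattices of logarithms of small elements to prove non-divergence of unipotent flows for rank one groups and their products. Other debts are noted where they occur.

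We recall the game in \S\ref{games}, prove the main lemma in \S\ref{compact}, and give the strategy in \S\ref{winning}. Theorems \ref{A} and \ref{B} are deduced in \S\ref{expanding}, and Theorem \ref{C} in \S\S\ref{escape}--\ref{conj}. No result proved in \cite{KW2} is used.

\section{Games}\label{games}

Let $H$ be a connected Lie group with a one-parameter group of automorphisms $\Phi_t$, contracting for $t>0$. Fix a compact $D_0\subset H$ with nonempty interior. Call a right translate of $\Phi_a(D_0)$ contained in $D_0$ an {\sl $a$-cell}. Every nonempty open subset of $D_0$ contains an $a$-cell for all large $a$. Fix $a_*\ge0$ such that $a$-cells exist for all $a>a_*$.

Given $a,b>a_*$, put $T=a+b$. Bob chooses $t_1$, and we set $t_k=t_1+(k-1)T$. Bob and Alice then alternately choose sets
\[
B_1\supset A_1\supset B_2\supset A_2\supset\cdots,
\]
where $B_k=\Phi_{t_k}(D_0)h_k$ with $h_k\in H$, and $A_k=\Phi_{t_k}(D_k)h_k$ for an $a$-cell $D_k$. These sets shrink to a point $h_\infty$. A set $S\subset H$ is {\sl $a$-winning} if for every $b>a_*$ Alice can force $h_\infty\in S$.

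\begin{thm}[{\cite[Theorem 2.4, Corollary 3.4]{KW1}}]\label{msg}
A countable intersection of $a$-winning sets is $a$-winning, and $a$-winning sets are thick.
\end{thm}

Suppose that $H$ acts on $X$ through a homomorphism $H\to G$, omitted from the notation, under which $\Phi_t(h)$ becomes $g_{-t}hg_t$. Except in \S\ref{completion} it will be an inclusion. Right translation of $D_0$ does not change the game, so we assume $e\in D_0$; then $h_k\in B_k$. Given $x\in X$, call $y_k=g_{t_k}h_kx$ the {\sl position} at move $k$. Since $h_{k+1}$ and $h_\infty$ lie in $A_k$,
\begin{equation}\label{position}
y_{k+1}\in g_TD_ky_k\qquad\text{and}\qquad g_{t_k}h_\infty x\in D_ky_k.
\end{equation}

\section{Small elements and compact sets}\label{compact}

In \S\S\ref{compact}--\ref{expanding}, $G$, $\Gamma$ and $F$ are as in Theorem \ref{A}. Put $\g=\Lie(G)$ and $n=\dim G$. Fix an inner product on $\g$, and hence on $V=\bigwedge\g$. The adjoint action on both spaces is written $v\mapsto gv$. For $x\in X$ and $r>0$ define
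\[
S_x=\{v\in\g:\exp(v)x=x\},\qquad W_x(r)=\spa\{v\in S_x:\|v\|<r\}.
\]
Let $\cL_x$ be the set of additive subgroups of $\g$ contained in $S_x$. They are discrete, because $0$ is isolated in $S_x$, and $\cL_{gx}=g\cL_x$. We write $\|L\|$ for the covolume of $L$ in its span, with $\|\{0\}\|=1$.

Call a subspace of $\g$ {\sl nilpotent} if it generates a nilpotent subalgebra. This means that all brackets of length $n+1$ in its elements vanish, so it is a closed condition in the Grassmannian. We need four classical facts.

\begin{lem}\label{classical}
There are $r_*>0$, $C\ge1$ and an integer $m\ge1$ such that:
\begin{itemize}
\item[(a)] {\rm(Zassenhaus)} $\exp$ is injective on $\{\|v\|\le r_*\}$, and $W_x(r_*)$ is nilpotent for all $x$.
\item[(b)] {\rm(Malcev)} If $u,v\in S_x$ span a nilpotent subspace, then $m(u+v)\in S_x$.
\item[(c)] {\rm(Hermite)} Each discrete subgroup $L\subset\g$ has a basis $v_1,\dots,v_d$ with $\|v_1\|\cdots\|v_d\|\le C\|L\|$.
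\item[(d)] For each $r>0$ the set $X_r=\{x:W_x(r)=0\}$ is relatively compact.
\end{itemize}
\end{lem}

\begin{proof}
For (c) see \cite{Ca}, and for (d) see \cite[Theorem 1.12]{R}.

By \cite[Theorem 8.16]{R}, the elements of any discrete subgroup that lie in a certain fixed neighborhood of $e$ belong to a connected nilpotent subgroup $N$. In a suitable complex basis, $\Ad N$ lies in an algebra of block diagonal matrices whose blocks are scalar plus strictly upper triangular. This algebra is nilpotent as a Lie algebra, and it contains $\operatorname{ad}v=\log\Ad(\exp v)$ for all small $v$ with $\exp v\in N$. This gives (a).

In the simply connected group of the free $n$-step nilpotent Lie algebra on $u,v$, every rational point has a positive power in the subgroup generated by $\exp u$ and $\exp v$ \cite[Chapter 6]{Se}. Thus $\exp m(u+v)$ is a word in $\exp u,\exp v$ for some $m=m(n)$. Mapping this identity to $G$ gives (b).
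\end{proof}

By (c),
\begin{equation}\label{lower}
\|L\|\ge(r/C)^d\quad\text{if }x\in X_r\text{ and }L\in\cL_x\text{ has rank }d.
\end{equation}
Given $\vre_1,\dots,\vre_{n+1}\in(0,r_*]$, put
\begin{equation}\label{K}
K=\{x:\|L\|\ge\vre_1\cdots\vre_{\operatorname{rank}L}\text{ for all }L\in\cL_x\}.
\end{equation}
Taking $L=\Z v$ shows that $K\subset X_{\vre_1}$, so $K$ is relatively compact. The following is our main lemma.

\begin{lem}\label{gap}
Let $\Lambda\ge1$ and $\kappa=Cm^n\Lambda$. Suppose that $x\in K$, and that $L\in\cL_x$ has rank $d\ge1$ and $\|L\|<\Lambda\vre_1\cdots\vre_d$. Then
\[
\spa L=W_x(r)\qquad\text{whenever}\quad\kappa\vre_d\le r\le\vre_{d+1}/\kappa.
\]
\end{lem}

\begin{proof}
Take a basis as in Lemma \ref{classical}(c). Omitting $v_i$ leaves a member of $\cL_x$ of rank $d-1$, so
\[
\vre_1\cdots\vre_{d-1}\|v_i\|\le\|v_1\|\cdots\|v_d\|<C\Lambda\vre_1\cdots\vre_d.
\]
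Hence $\|v_i\|<r$ for all $i$, and $L\subset W_x(r)$.

Suppose that $v\in S_x$, $\|v\|<r$ and $v\notin\spa L$. Both $L$ and $v$ lie in the nilpotent subspace $W_x(r_*)$. So $m(L+\Z v)$ is a member of $\cL_x$ of rank $d+1$, by Lemma \ref{classical}(b). Its covolume is at most $m^n\|L\|\|v\|<\vre_1\cdots\vre_{d+1}$, which contradicts $x\in K$.
\end{proof}

\section{A strategy for bounded trajectories}\label{winning}

Write $V=V^>\oplus V^\le$ according as the eigenvalues of $g_1$ have modulus $>1$ or $\le1$, and similarly $\g=\g^>\oplus\g^\le$. Then $H^+=\exp\g^>$. Let $\Pi:V\to V^>$ be the projection. Each nonzero subspace $W\subset\g$ is represented by a unit vector $\w\in V$, unique up to sign. Say that $H$ {\sl expands} $W$ if $H\w\not\subset V^\le$.

For $r'<r\le r_*$, call $W\ne0$ {\sl $(r',r)$-isolated} if
\[
W=W_x(r')=W_x(r)=\spa L\quad\text{for some }x\in X,\ L\in\cL_x.
\]

\begin{prop}\label{strategy}
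Let $H$ be as in \S\ref{games}. Suppose there is a compact set $\cC$ of nonzero subspaces of $\g$ such that
\begin{itemize}
\item[(i)] $H$ expands every member of $\cC$;
\item[(ii)] for each $r\in(0,r_*]$ there is $r'\in(0,r)$ such that $\cC$ contains all $(r',r)$-isolated subspaces.
\end{itemize}
Then there is $a'$ such that \eqref{target} is $a$-winning for all $x\in X$ and $a>a'$.
\end{prop}

\begin{proof}
Let $W_1,\dots,W_n\in\cC$. The analytic maps $h\mapsto\Pi(h\w_i)$ do not vanish identically, so they are all nonzero at some interior point of $D_0$. This persists when the point and the subspaces are perturbed. By compactness of $\cC^n$ there are $\eta>0$ and finitely many nonempty open subsets of $D_0$ such that, for each $n$-tuple, $\min_i\|\Pi(h\w_i)\|\ge\eta$ throughout one of them. Choose $a'>a_*$ so that each of these open sets contains an $a$-cell for all $a>a'$, and so that $\|g_Tv\|\ge1$ whenever $T>a'$ and $\|\Pi v\|\ge\eta$. Then for $a>a'$, $b>a_*$ and $T=a+b$:
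\begin{equation}\label{move}
\begin{gathered}
\text{for any $n$ or fewer members $W_i$ of $\cC$ there is an $a$-cell $D$}\\
\text{such that $\|g\w_i\|\ge1$ for all $i$ and all $g\in g_TD$.}
\end{gathered}
\end{equation}

Fix $a,b,x$ and Bob's first move. Choose $\Lambda\ge1$ such that $\|gv\|\ge\|v\|/\Lambda$ for all $g\in g_TD_0$ and $v\in V$, and put $\kappa=Cm^n\Lambda$. Choose $\vre_{n+1}\le r_*$ with $y_1\in X_{C\vre_{n+1}}$. For $d=n,\dots,1$ in turn, put
\[
r_d=\vre_{d+1}/\kappa,\qquad\vre_d=r_d'/\kappa,
\]
where $r_d'$ corresponds to $r_d$ as in (ii). Define $K$ by \eqref{K}. All $\vre_d$ are at most $\vre_{n+1}$, so $y_1\in K$ by \eqref{lower}.

Suppose that $y_k\in K$. Call $L\in\cL_{y_k}$ of rank $d\ge1$ {\sl dangerous} if $\|L\|<\Lambda\vre_1\cdots\vre_d$. By Lemma \ref{gap}, all dangerous $L$ of rank $d$ have the same span, and this span is $(r_d',r_d)$-isolated. So there are at most $n$ such spans, all in $\cC$. Alice plays the cell $D$ that \eqref{move} provides for them. An element $g\in g_TD$ does not decrease the covolume of a dangerous $L$, and it divides that of any other $L$ by at most $\Lambda$. Hence $gy_k\in K$, and $y_{k+1}\in K$ by \eqref{position}.

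Thus $g_{t_k}h_\infty x\in D_0K$ for all $k$. Since $t_{k+1}-t_k=T$, the trajectory $F^+h_\infty x$ is bounded.
\end{proof}

\section{Expanding subgroups}\label{expanding}

It remains to find the set $\cC$. Recall that an irreducible lattice meets every proper connected normal subgroup of $G$ trivially \cite[Corollary 5.21]{R}.

\subsection{The horospherical subgroup}\label{horo}
Let $\g'\ne0$ be the ideal generated by $\g^>$, and $\g''$ the complementary ideal. Write $G=G'\times G''$ and $v=v'+v''$ accordingly, and take the inner product to satisfy $\g'\perp\g''$. The first lemma is well known; see \cite[\S5]{Sh} and the proof of \cite[Proposition 4.4]{KW2}.

\begin{lem}\label{rep}
If $\w\in V$ and $H^+\w\subset V^\le$, then $\g'$ annihilates $\w$.
\end{lem}

\begin{proof}
The set $\exp\g^\le$ preserves $V^\le$, and $\exp(\g^\le)H^+$ is a neighborhood of $e$. By analyticity, the $G$-module generated by $\w$ lies in $V^\le$. On this module $g_1$ has determinant $1$, so all its eigenvalues have modulus $1$. As $\g^>$ raises the moduli of eigenvalues, it acts trivially there, and hence so does $\g'$.
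\end{proof}

If $\g''=0$, for instance if $G$ is simple, Theorem \ref{A} is already proved: take for $\cC$ all nonzero nilpotent subspaces, none of which is an ideal. In general we must keep isolated subspaces away from $\g''$. To do so we run the argument of \cite{KaM} inside $G''$.

\begin{lem}[Kazhdan--Margulis]\label{double}
There is a finite set $E\subset G''$ such that for every nilpotent subspace $W\subset\g''$ some $g\in E$ satisfies $\|gv\|\ge2\|v\|$ for all $v\in W$.
\end{lem}

\begin{proof}
We recall a proof; compare \cite[Chapter XI]{R}. By compactness it suffices to expand a single $W$ by the factor $3$. A minimal parabolic subalgebra $\mathfrak p$ of $\g''$ is the non-expanded subspace of a regular split one-parameter subgroup. So it suffices to find $g$ with $gW\cap\mathfrak p=0$.

Now $W$ lies in an algebraic nilpotent subalgebra $\mathfrak t\oplus\mathfrak u$, where $\mathfrak t$ and $\mathfrak u$ are the Lie algebras of a torus and of a unipotent group commuting with it. Since $\mathfrak p$ is stable under Jordan decomposition, we need only $g\mathfrak u\cap\mathfrak p=0$ and $g\mathfrak t\cap\mathfrak p=0$. Both conditions are Zariski open, so it is enough to satisfy each one separately over $\mathbb C$. For the first, conjugate $\mathfrak u$ into a nilradical opposite to $\mathfrak p$. For the second, the torus acts faithfully on the complex flag variety of $\mathfrak p$, because $G''$ has no compact factors. A faithful torus action on an irreducible variety is generically free.
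\end{proof}

\begin{lem}\label{angle}
For every $r>0$ there is $r'\in(0,r)$ such that, if $W_x(r')\ne0$, then some $v\in S_x$ has $\|v\|<r$ and $\|v'\|>\|v''\|$.
\end{lem}

\begin{proof}
Let $R>1$ bound $\|\Ad g^{\pm1}\|$ for $g\in E$. We may assume $Rr\le r_*$. Call $v$ {\sl short} if $0<\|v\|<r$. Suppose that $W_x(r')\ne0$, but $\|v'\|\le\|v''\|$ for all short $v\in S_x$.

Put $x_0=x$ and $x_{k+1}=gx_k$, where $g\in E$ is given by Lemma \ref{double} for the projection of $W_{x_k}(r_*)$ to $\g''$. If $gv\in S_{x_{k+1}}$ is short, then $\|v\|<r_*$. Hence $(gv)'=v'$ and $\|(gv)''\|\ge2\|v''\|$, so $v$ is short too. By induction, every short $v\in S_{x_k}$ satisfies $\|v'\|\le2^{-k}\|v''\|$, and is the image of a vector of $S_x$ of norm less than $2^{1-k}r$.

Since $0$ is isolated in $S_x$, there is a first $k\ge1$ with $x_k\in X_r$, and $R^kr'>r$. The image of a short vector of $S_{x_{k-1}}$ is then a vector $u\in S_{x_k}$ with
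\[
r\le\|u\|\le r_*,\qquad\|u'\|\le2^{1-k}r.
\]
If such $x$ exist for arbitrarily small $r'$, then $k\to\infty$ as $r'\to0$. By Lemma \ref{classical}(d) the pairs $(x_k,u)$ have a limit point. It gives a nontrivial element of $G''$ fixing a point of $X$, contrary to irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cC$ be the compact set of nilpotent subspaces containing a unit vector $v$ with $\|v'\|\ge\|v''\|$. Condition (ii) of Proposition \ref{strategy} follows from Lemmas \ref{classical}(a) and \ref{angle}. If $H^+$ did not expand some $W\in\cC$, then $[\g',W]\subset W$ by Lemma \ref{rep}. So $W\cap\g'$ would be a nilpotent ideal of $\g'$ containing $[\g',v]\ne0$, which is impossible.
\end{proof}

\subsection{$(F^+,\Gamma)$-expanding subgroups}\label{general}
This subsection is used only for Theorem \ref{B}. We may assume that $\Gamma$ is non-uniform, as otherwise all orbits are bounded.

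We first recall the definition from \cite{KW2}. If $G$ has real rank one, work over $\R$. Otherwise work over $\Q$, with the rational structure for which $\Gamma$ is commensurable with $G(\Z)$. Let $P=MAU$ be a minimal parabolic subgroup over that field, in Langlands decomposition. Thus $U$ is the unipotent radical, $A$ is the identity component of a maximal split torus, and $M$ commutes with $A$. Let $\p_1,\dots,\p_s\in V$ represent the Lie algebras of the unipotent radicals of the maximal parabolic subgroups, over the same field, that contain $P$. Then $H$ is {\sl $(F^+,\Gamma)$-expanding} if
\[
Hg\p_j\not\subset V^\le\quad\text{for all }g\in G\text{ and all }j.
\]

Let $A^-$ consist of the elements of $A$ whose eigenvalues on $\Lie(U)$ are at most $1$. We use two standard facts, which read the same over both fields.
\begin{itemize}
\item[(R1)] There are a compact $\Omega\subset G$ and a finite $\Xi\subset G$ with $G=\Omega A^-\Xi\Gamma$. For $\xi\in\Xi$, the group $\Delta_\xi=MU\cap\xi\Gamma\xi^{-1}$ is cocompact in $MU$, and $\Delta_\xi\cap U$ is cocompact in $U$. See \cite[\S\S8, 12, 13]{B} and \cite[Theorems 0.6, 0.7]{GR}.
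\item[(R2)] The group $MU$ fixes $\p_j$ up to sign, and $A$ acts on $\p_j$ by a positive power $\chi_j$ of the $j$th fundamental weight. The weights of $A$ on $U$-fixed vectors are dominant, hence of the form $\prod\chi_j^{c_j}$ with $c_j\ge0$. See \cite[\S12]{BT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cC_\xi$ be the compact set of nonzero nilpotent subspaces whose vector $\w$ is fixed up to sign by $\Delta_\xi U$. It is $A$-invariant, since $A$ normalizes $\Delta_\xi U$. As $G/P$ is compact, (R1) gives a compact $\Omega'$ with $G=\Omega'A\Delta_\xi U$ for all $\xi$. Hence $\cC=\bigcup_\xi G\cC_\xi=\bigcup_\xi\Omega'\cC_\xi$ is compact. We check the conditions of Proposition \ref{strategy}.

(i) Let $W\in\cC_\xi$. Then $U$ fixes $\w$. If $A$ fixed $\w$ too, we could apply Lemma \ref{rep} to a one-parameter subgroup of $A$ with expanding horospherical subgroup $U$. The ideal generated by $\Lie(U)$ is $\g$, because $U$ meets an irreducible lattice nontrivially. So $W$ would be an ideal, which it is not. Thus $\w$ has a nonzero component of some weight $\chi=\prod\chi_j^{c_j}\ne1$, with $c_j\ge0$. For $f=\omega\alpha\delta$, where $\omega\in\Omega'$, $\alpha\in A$ and $\delta\in\Delta_\xi U$, we get
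\[
\|f\w\|\gg\chi(\alpha)\gg\prod_j\|f\p_j\|^{c_j},
\]
with constants independent of $f\in G$. Given $g\in G$, the hypothesis and analyticity provide $h\in H$ with $hg\p_j\notin V^\le$ for all $j$. Taking $f=g_thg$, we see that $\|g_thg\w\|$ grows exponentially in $t$. So $H$ expands $gW$.

(ii) Fix finite generating sets of the groups $\Delta_\xi$. Conjugation by $A^-$ keeps each element of $MU$ in a bounded set. So there is $R>1$ with $\|\Ad(g\delta g^{-1})\|\le R$ for all generators $\delta$ and all $g\in\Omega A^-$. Put $r'=r/R$, and let
\[
W=W_x(r')=W_x(r)=\spa L\ne0,\qquad L\in\cL_x.
\]
Write $x=g\xi\Gamma$ with $g\in\Omega A^-$. For a generator $\delta$ of $\Delta_\xi$, the element $\gamma=g\delta g^{-1}$ fixes $x$, and so maps $W_x(r')$ into $W_x(r)$. That is, $\gamma W=W$. The covolumes of $\gamma^kL\in\cL_x$, $k\in\Z$, are bounded below by \eqref{lower}, so $\gamma\w=\pm\w$. Hence $\Delta_\xi$ fixes $g^{-1}\w$ up to sign. So does $U$, in which $\Delta_\xi\cap U$ is Zariski dense. Finally $W$ is nilpotent by Lemma \ref{classical}(a), and therefore $W\in g\cC_\xi$.
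\end{proof}

\section{Escaping weak stable leaves}\label{escape}

Now let $G$ be any Lie group and $\Gamma$ any discrete subgroup. Let $G^\le$ be the connected Lie subgroup with Lie algebra $\g^\le$, with its own Lie group topology. It contains $F$, as well as the expanding horospherical subgroup $H^-$ of the reversed flow. The next result contains \cite[Theorems 1.2 and 6.1]{KW2}, which concern the point $z$ in place of its leaf. The strategy of choosing between two cells is taken from there. For avoidance of transversal submanifolds see also \cite{K,AGK}.

\begin{thm}\label{leaves}
Let $H\subset H^+$ be nontrivial, connected and normalized by $F$. There is $a''$ such that for all $a>a''$ and $x,z\in X$ the set $\{h\in H:hx\in E(F^+,G^\le z)\}$ is $a$-winning.
\end{thm}

\begin{proof}
For every compact $Q\subset G^\le$ there is a neighborhood $O$ of $e$ in $H$ with
\begin{equation}\label{transversal}
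hQz\cap Qz=\varnothing\qquad\text{for all }h\in O\smallsetminus\{e\}.
\end{equation}
Otherwise $h_iq_iz=\tilde q_iz$ with $e\ne h_i\to e$, $q_i\to q$ and $\tilde q_i\to\tilde q$ in $Q$. The stabilizer of $z$ is discrete, so $\tilde q_i^{-1}h_iq_i=\tilde q^{-1}q$ for large $i$. Then $h_i\to e$ in both $G^\le$ and $H$, which is impossible as $\g^\le\cap\Lie(H)=0$.

Choose $a''$ so that for each $a>a''$ there are two disjoint $a$-cells $D',D''$. Then the complement of a point of $H$ is $a$-winning. The trajectory $F^+hx$ meets $G^\le z$ only if $hx\in G^\le z$, and by \eqref{transversal} this happens for countably many $h$. By Theorem \ref{msg} it is therefore enough to show, for a compact $Q_0\subset G^\le$, that Alice can prevent $g_th_\infty x$ from accumulating in $Q_0z$ as $t\to\infty$.

Given $b$, take $O$ as above for $Q=\{g_t:0\le t\le T\}Q_0$. Choose $\tau$ with $\Phi_\tau(D_0D_0^{-1})\subset O$. By \eqref{transversal}, the compact sets $\Phi_\tau(D')^{-1}Qz$ and $\Phi_\tau(D'')^{-1}Qz$ are disjoint. They remain so when $Qz$ is replaced by a small open neighborhood $N$. So at move $k$ Alice can choose $D_k\in\{D',D''\}$ such that $\Phi_\tau(D_k)g_{-\tau}y_k$ misses $N$. By \eqref{position}, $g_{t_k-\tau}h_\infty x\notin N$ for all $k$. But if the trajectory accumulated in $Q_0z$, this sequence would accumulate in $Qz$.
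\end{proof}

\section{Proof of Theorem \ref{C}}\label{conj}

Let $G,\Gamma,F$ be as in Theorem \ref{C}. Since $F$ is non-quasiunipotent and $G$ is unimodular, both $H^+$ and $H^-$ are nontrivial. Fix a right-invariant Riemannian metric on $G$, and use the induced Riemannian metrics on $H^+$ and $X$. We write $Y^{(\rho)}$ for the $\rho$-neighborhood of $Y$.

\subsection{Volume argument}
The next lemma is a simple instance of dimension drop; see \cite{KMi} for deeper results. The comparison of Haar measure with a random product follows \cite{KKLM}.

\begin{lem}\label{drop}
Let $B$ be the open unit ball in $H^+$. If $Y\subset X$ is compact and $F$-invariant and contains no set of the form $By$, then $\dim Y<\dim G$.
\end{lem}

\begin{proof}
Let $\mu$ be the normalized Haar measure on $B$. There is $\rho\in(0,1/2)$ such that
\begin{equation}\label{hole}
\mu\{h:hy\in Y^{(2\rho)}\}\le1-\rho\qquad\text{for all }y\in X.
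\end{equation}
Indeed, a limit point $y$ of counterexamples with $\rho\to0$ would satisfy $By\subset Y$. The maps $\Phi_t$ contract exponentially, so we can fix $T$ such that all the sets $\Phi_{jT}(B)\cdots\Phi_{2T}(B)\Phi_T(B)$ lie within $\rho$ of $e$. Let $\lambda>1$ be a Lipschitz constant for $g_T$ on $X$, and put $Y_k=Y^{(\rho\lambda^{-k})}$.

Fix $y\in X$. Choose $h_0,\dots,h_{k-1}$ independently with law $\mu$, and put
\[
h=\Phi_{(k-1)T}(h_{k-1})\cdots\Phi_T(h_1)h_0,\qquad y_0=y,\quad y_{j+1}=g_Th_jy_j.
\]
For $0\le j<k$ the point
\[
g_{jT}hy=\Phi_{(k-1-j)T}(h_{k-1})\cdots\Phi_T(h_{j+1})\,h_jy_j
\]
is within $\rho$ of $h_jy_j$. So $hy\in Y_k$ forces $h_jy_j\in Y^{(2\rho)}$ for all $j<k$. By \eqref{hole} this has probability at most $(1-\rho)^k$.

The element $h$ is obtained from $h_0$ by an independent left translation of size less than $1/2$. Its law therefore agrees with $\mu$ on the ball $B'$ of radius $1/2$, and
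\[
\mu\{h\in B':hy\in Y_k\}\le(1-\rho)^k.
\]
Integrating over $y$ with respect to the finite invariant measure gives $\operatorname{vol}(Y_k)\ll(1-\rho)^k$. Hence $Y$ is covered by $\ll(1-\rho)^k\lambda^{k\dim G}$ balls of radius $\lambda^{-k}$, and $\dim Y\le\dim G+\log(1-\rho)/\log\lambda$.
\end{proof}

\subsection{Completion of the proof}\label{completion}
We use two more classical facts.
\begin{itemize}
\item[(F1)] There are finitely many surjections $p_i:G\to G_i$, possibly none, onto centerfree semisimple groups without compact factors, such that each $p_i(\Gamma)$ is an irreducible lattice and $X\to\prod G_i/p_i(\Gamma)$ is proper \cite[Chapters V and VIII]{R}.
\item[(F2)] (Marstrand slicing.) If $E\subset\R^k\times\R^l$ has a nonempty fiber of dimension at least $\beta$ over every point of a nonempty set $E_0\subset\R^k$, then $\dim E\ge\dim E_0+\beta$ \cite[2.10.25]{Fe}.
\end{itemize}

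Enlarging $Z$, we may assume that it is dense in $X$. Put
\[
S^+=E(F^+,\infty)\cap E(F^+,G^\le Z),
\]
and define $S^-$ in the same way for the reversed flow.

{\sl For every $x$, the set $\{h\in H^\pm:hx\in S^\pm\}$ is thick.} By symmetry we treat $H^+$. By (F1), a trajectory is bounded if its image in each $G_i/p_i(\Gamma)$ is. There is nothing to check when $p_i(F)$ is trivial. Otherwise $p_i(F)$ is non-quasiunipotent, and its expanding horospherical subgroup is $p_i(H^+)$. So Proposition \ref{strategy} applies to $H^+$ acting through $p_i$, with $\cC$ as in \S\ref{horo}. Together with Theorem \ref{leaves}, this exhibits our set as a countable intersection of $a$-winning sets for one large $a$. Now apply Theorem \ref{msg}.

{\sl The set $S^+\cap S^-$ is thick.} Here we follow \cite[\S1]{KM}. The set $S^+$ is $H^-$-invariant, since points of one $H^-$-orbit are forward asymptotic and lie in the same $G^\le$-orbit. Let $\g^0$ be a complement to $\Lie(H^-)\oplus\Lie(H^+)$ in $\g$. Near any $x$ we have the local coordinates
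\[
(h^-,h^+,v)\mapsto h^-h^+\exp(v)x,\qquad h^\pm\in H^\pm,\ v\in\g^0.
\]
For every $v$, the $h^+$ with $h^+\exp(v)x\in S^+$ form a thick set. For each of these, the $h^-$ with $h^-h^+\exp(v)x\in S^-$ form a thick set, and the resulting points still lie in $S^+$. Apply (F2) twice.

{\sl Every $x\in S^+\cap S^-$ has the required properties.} Clearly $x\in E(F,Z)\cap E(F,\infty)$. The closure $\overline{Fx}$ is the union of the curve $Fx$ and its forward and backward limit sets $Y^\pm$, which are compact and $F$-invariant. For each $y$ the set $G^\le By$ is open, so it meets $Z$. Thus $By$ meets $G^\le Z$, and cannot lie in $Y^+$. Lemma \ref{drop} gives $\dim Y^+<\dim G$, and likewise $\dim Y^-<\dim G$. As $\dim G>1$, we conclude that $\dim\overline{Fx}<\dim G$. \qed

\section{Concluding remarks}\label{remarks}

The proof of Theorem \ref{A} uses finiteness of volume only through Lemma \ref{classical}(d), and irreducibility only in Lemma \ref{angle}. Suppose that $F$ is non-quasiunipotent in every simple factor of $G$, so that Lemma \ref{angle} is not needed. Then the proof applies to an arbitrary discrete subgroup $\Gamma$. It shows that the set of $h\in H^+$ for which the injectivity radius is bounded below along $F^+hx$ is $a$-winning for $a>a'$, with $a'$ independent of $\Gamma$.

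As in \cite{KW2}, Theorem \ref{C} extends to disconnected $G$ by treating each component of $X$ as a homogeneous space of the identity component. The hypothesis on $F$ must then be read on these components. To see why, extend $\mathrm{PSL}_2(\R)^2$ and $\mathrm{PSL}_2(\Z)^2$ by the exchange of the factors, and let $F$ be diagonal in one factor and unipotent in the other. No homomorphism of the extended group detects the unipotent factor, yet $E(F,\infty)$ is not thick.

\end{document}
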